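\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title[An elementary proof of Morse inequalities]{An elementary proof of the Morse inequalities for noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Kato, Kishimoto and Tsutaya obtained Morse inequalities on a Galois covering of a closed manifold, comparing the distribution of the critical points of a non-invariant Morse function with the $L^2$-Betti numbers. We deduce them from the classical Morse inequalities by a short argument which uses no elliptic theory. The argument needs fewer hypotheses and gives a sharper conclusion.
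\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

On a closed manifold, the Betti numbers give lower bounds for the numbers of critical points of a Morse function. On a noncompact manifold both may be infinite, and the bounds have to be reformulated. Novikov and Shubin \cite{NS} did this for invariant functions on a Galois covering by means of $L^2$-Betti numbers, and Kato, Kishimoto and Tsutaya \cite{KKT} did it for functions which need not be invariant. The proof in \cite{KKT}, which is the only one we know of, applies the Witten deformation, and for this it develops a function-valued trace, Gaussian estimates for kernels, and an invariance theorem for normalized Betti numbers. The aim of this paper is to show that classical Morse theory suffices.

Let $M\to M/G$ be a Galois covering of a closed $n$-manifold with $M$ connected, and lift a Riemannian metric and a triangulation from $M/G$ to $M$. Choose one open simplex from each $G$-orbit, and let $K$ be their union, so that the sets $gK$ for $g\in G$ partition $M$. The fundamental domains of \cite{KKT} are of this form. We put $FK=\bigcup_{g\in F}gK$ for $F\subset G$, and denote the $r$-neighborhood of $Y\subset M$ by $N(Y;r)$. The critical set of a Morse function $f$ is written $\Crit(f)$, and its part of index $k$ is written $\Crit_k(f)$. We work with the following class of functions.

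\begin{definition}
  \label{admissible}
  A Morse function $f\colon M\to\R$ is \emph{admissible} if $\sup|f|<\infty$ and there are $0<\epsilon_0<\epsilon$ and $\delta>0$ such that
  \begin{enumerate}
    \item $d(p,q)\ge 2\epsilon$ for distinct $p,q\in\Crit(f)$, and

    \item $|\nabla f|\ge\delta$ outside $N(\Crit(f);\epsilon_0)$.
  \end{enumerate}
\end{definition}

The strongly uniform bounded Morse functions of \cite{KKT} are admissible. Indeed, the bound on $|f|$ is part of boundedness, (1) is uniformness, and (2) is the second condition in \cite[Definition 5.1]{KKT}, whose radius is subject to the standing convention $\epsilon_0<\frac{\epsilon}{2}$ \cite[(5.1)]{KKT}.

Following \cite{KKT}, we count the critical points of an admissible function $f$ by
\[
  c_k(g)=|\Crit_k(f)\cap gK|\qquad(g\in G).
\]
Finitely many open $\epsilon$-balls cover $K$, and each of their translates contains at most one critical point. So $c_k$ lies in the space $\ell^\infty(G)$ of bounded real functions on $G$. Let $\mathcal{I}\subset\ell^\infty(G)$ be the linear span of the functions $g\mapsto\theta(g)-\theta(gs)$, where $\theta\in\ell^\infty(G)$ and $s\in G$. The notation $\phi\ge\psi\bmod\mathcal{I}$ means that $\phi-\psi$ dominates some element of $\mathcal{I}$ pointwise, and $\phi\approx\psi\bmod\mathcal{I}$ means that this relation holds in both directions. Finally, $\mathbbm{1}$ is the constant function $1$ on $G$, and $b_k^{(2)}$ is the $k$-th $L^2$-Betti number of the covering.

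Our result is the following.

\begin{theorem}
  \label{main}
  Every admissible Morse function $f\colon M\to\R$ satisfies
  \[
    \sum_{i=0}^k(-1)^{k-i}c_i\ge\sum_{i=0}^k(-1)^{k-i}b_i^{(2)}\mathbbm{1}\mod\mathcal{I}
  \]
  for $0\le k<n$, and
  \[
    \sum_{i=0}^n(-1)^{n-i}c_i\approx(-1)^n\chi(M/G)\mathbbm{1}\mod\mathcal{I}.
  \]
\end{theorem}

This contains \cite[Theorem 1.3]{KKT}, which states the same relations for strongly uniform bounded Morse functions with $\mathcal{I}$ enlarged to its weak closure $\bar{\mathcal{I}}$. We do not need an orientation, upper bounds on the derivatives of $f$, a lower bound on its Hessians, or a condition on the position of the critical points in the triangulation. Recall that $G$ is amenable if it has an invariant mean, that is, a positive linear functional $\mu$ on $\ell^\infty(G)$ with $\mu(\mathbbm{1})=1$ and $\mu(\mathcal{I})=0$. The consequences \cite[Corollaries 1.4 and 1.5]{KKT} extend to our setting as well.

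\begin{corollary}
  \label{mean}
  Let $f$ be an admissible Morse function, and suppose that $G$ has an invariant mean $\mu$. Then
  \[
    \sum_{i=0}^k(-1)^{k-i}\mu(c_i)\ge\sum_{i=0}^k(-1)^{k-i}b_i^{(2)}
  \]
  for $0\le k\le n$, with equality for $k=n$. If moreover $G$ is infinite and $b_k^{(2)}\ne 0$, then $\Crit_k(f)$ is infinite.
\end{corollary}

The proof rests on one observation: \emph{the distance function from any subset of $M$ differs by a uniformly bounded amount from a Morse function with exactly the same critical points and indices as $f$}. For a finite set $F\subset G$, a suitable sublevel set of such a function is a compact manifold lying between $FK$ and a neighborhood of $FK$ of fixed width. The classical Morse inequalities for this manifold give the inequalities of Theorem \ref{main} summed over $F$, up to an error proportional to the size of the boundary of $F$.

Section \ref{Positivity} shows that an estimate of this kind implies an inequality modulo $\mathcal{I}$, and Section \ref{Betti} compares the Betti numbers of finite subcomplexes with the $L^2$-Betti numbers. Both adapt known ideas, which are credited there. Section \ref{Morse} proves the observation above and then Theorem \ref{main}. Section \ref{Questions} returns to the questions raised in \cite{KKT}. No result of \cite{KKT} is used.

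%%%%% Section 2 %%%%%

\section{Positivity criterion}\label{Positivity}

By work of Block and Weinberger \cite{BW} and Whyte \cite[Theorem 7.6]{W}, a class in $0$-th uniformly finite homology vanishes exactly when its sums over finite sets are bounded by a multiple of the size of their boundaries. This section proves a one-sided version of their criterion.

\begin{proposition}
  \label{criterion}
  Let $\phi\in\ell^\infty(G)$. Suppose that there are a finite set $S\subset G$ and $C>0$ such that
  \[
    \sum_{g\in F}\phi(g)\ge-C|FS\setminus F|
  \]
  for every finite set $F\subset G$. Then $\phi\ge 0\bmod\mathcal{I}$.
\end{proposition}

\begin{proof}
  For $\theta\in[-C,C]^{G\times S}$, define $\dv\theta\in\mathcal{I}$ by
  \[
    (\dv\theta)(g)=\sum_{s\in S}\bigl(\theta(g,s)-\theta(gs^{-1},s)\bigr).
  \]
  Let $A\subset\R^G$ be the set of functions which dominate some $\dv\theta$. It is enough to show that $\phi\in A$. In the product topology, $A$ is the sum of a compact convex set and the closed cone of nonnegative functions, so it is closed and convex. If $\phi\notin A$, then the Hahn--Banach theorem gives a finitely supported $u\colon G\to\R$ with $\langle u,\phi\rangle<\inf_{\psi\in A}\langle u,\psi\rangle$, where $\langle u,\psi\rangle=\sum_gu(g)\psi(g)$. Finiteness of the infimum forces $u\ge 0$. Since $\langle u,\dv\theta\rangle=\sum_{g,s}\theta(g,s)(u(g)-u(gs))$, minimizing over $\theta$ gives
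  \[
    \langle u,\phi\rangle<-C\sum_{g,s}|u(g)-u(gs)|.
  \]
  For $t>0$, the set $F_t=\{g\in G\mid u(g)>t\}$ is finite, and $|F_tS\setminus F_t|$ is at most the number of $(g,s)\in G\times S$ with $u(gs)\le t<u(g)$. Hence
  \begin{align*}
    \langle u,\phi\rangle=\int_0^\infty\sum_{g\in F_t}\phi(g)\,dt&\ge-C\int_0^\infty|F_tS\setminus F_t|\,dt\\
    &\ge-C\sum_{g,s}|u(g)-u(gs)|,
  \end{align*}
  which is a contradiction.
\end{proof}

%%%%% Section 3 %%%%%

\section{Betti number of a finite subcomplex}\label{Betti}

Dodziuk and Mathai \cite{DM} showed that the $L^2$-Betti numbers of an amenable covering are limits of normalized Betti numbers of finite subcomplexes. In this section, we prove a version with an explicit error term. The method is the comparison of traces used by Cheeger and Gromov \cite{CG}, Eckmann \cite{E} and Lyons \cite{Ly}.

Homology has complex coefficients, and $b_k(X)$ and $b_k(X,Y)$ denote ordinary Betti numbers. Orient the simplices of $M$ invariantly, and let $\nu_k$ be the number of open $k$-simplices in $K$. In the Hilbert space of square-summable simplicial $k$-chains of $M$, let $Z_k^{(2)}$ be the space of cycles and $B_k^{(2)}$ the closure of the space of boundaries. A closed $G$-invariant subspace $V$ has von Neumann dimension
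\[
  \dim_GV=\sum_{\sigma\subset K}\|P_V\sigma\|^2,
\]
where $P_V$ is the orthogonal projection onto $V$ and $\sigma$ runs over open $k$-simplices. We have $b_k^{(2)}=\dim_G(Z_k^{(2)}\ominus B_k^{(2)})$; this agrees with the definition by harmonic forms \cite{D}. Put $z_k=\dim_GZ_k^{(2)}$ and $r_k=\dim_GB_k^{(2)}$. Since $\dim_G$ is additive on weakly exact sequences \cite[Theorem 1.12]{L},
\begin{equation}
  \label{rank}
  b_k^{(2)}=z_k-r_k\quad\text{and}\quad z_k+r_{k-1}=\nu_k,
\end{equation}
where $r_{-1}=r_n=0$. In particular, $0\le b_k^{(2)}\le\nu_k$ and
\begin{equation}
  \label{Euler}
  \sum_{k=0}^n(-1)^kb_k^{(2)}=\sum_{k=0}^n(-1)^k\nu_k=\chi(M/G).
\end{equation}

\begin{proposition}
  \label{subcomplex}
  Let $F\subset F'$ be finite subsets of $G$, and let $X$ be a subcomplex of $M$ with $FK\subset X\subset F'K$. Then
  \[
    \bigl|b_k(X)-|F|b_k^{(2)}\bigr|\le(\nu_k+\nu_{k+1})|F'\setminus F|.
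  \]
\end{proposition}

\begin{proof}
  Put $m=|F'\setminus F|$, and let $C_k(X)\supset Z_k(X)\supset B_k(X)$ be the simplicial chains, cycles and boundaries of $X$. If a subspace $U\subset C_k(X)$ is contained in a closed $G$-invariant subspace $V$, then
  \[
    \dim U=\sum_{\sigma\subset F'K}\|P_U\sigma\|^2\le\sum_{\sigma\subset F'K}\|P_V\sigma\|^2=|F'|\dim_GV.
  \]
  So $\alpha_k=|F'|z_k-\dim Z_k(X)$ and $\beta_k=|F'|r_k-\dim B_k(X)$ are nonnegative. By \eqref{rank} and $FK\subset X$,
  \[
    \alpha_k+\beta_{k-1}=|F'|\nu_k-\dim C_k(X)\le\nu_km
  \]
  for all $k$. Thus $0\le\alpha_k\le\nu_km$ and $0\le\beta_k\le\nu_{k+1}m$. It remains to note that $b_k(X)-|F|b_k^{(2)}=\beta_k-\alpha_k+mb_k^{(2)}$.
\end{proof}

%%%%% Section 4 %%%%%

\section{Morse inequality}\label{Morse}

In this section, $f$ is a fixed admissible Morse function with constants $\epsilon_0,\epsilon,\delta$. We first replace $f$ by Morse functions close to distance functions, and then apply classical Morse theory to their sublevel sets.

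\subsection{Approximation of a distance function}

As in the rearrangement of critical points \cite[Section 4]{M2}, we move the critical values and keep the critical points. Here it suffices to add a large multiple of $f$ to a smoothed distance function which is constant near each critical point.

\begin{proposition}
  \label{distance}
  There is $R>0$ with the following property. For every nonempty $Y\subset M$, there is a Morse function $h\colon M\to\R$ such that $\Crit_k(h)=\Crit_k(f)$ for all $k$ and
  \begin{equation}
    \label{close}
    |h(x)-d(x,Y)|\le R\quad\text{for all }x\in M.
  \end{equation}
\end{proposition}

\begin{proof}
  Take a finite smooth partition of unity on $M/G$ subordinate to small evenly covered balls, and lift each member to each sheet. This gives a locally finite partition of unity $\{\rho_i\}$ on $M$, permuted by $G$, whose supports have diameter less than $\epsilon-\epsilon_0$. The function $\sum_i|\nabla\rho_i|$ is continuous and $G$-invariant, so it is bounded by a constant $\Lambda$. Fix $\lambda>\epsilon\Lambda/\delta$, and put $R=\epsilon+\lambda\sup|f|$.

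  By Definition \ref{admissible} (1), $\supp\rho_i$ meets $N(p;\epsilon_0)$ for at most one $p\in\Crit(f)$. Let $x_i$ be this point $p$ if it exists, and any point of $\supp\rho_i$ otherwise. In either case $d(x_i,x)\le\epsilon$ for all $x\in\supp\rho_i$. Given $Y$, set
  \[
    u=d(\cdot,Y),\qquad w=\sum_iu(x_i)\rho_i,\qquad h=w+\lambda f.
  \]
  Since $\sum_i\rho_i=1$ and $\sum_i\nabla\rho_i=0$, we have
  \begin{align*}
    w(x)-u(x)&=\sum_i(u(x_i)-u(x))\rho_i(x),\\
    \nabla w(x)&=\sum_i(u(x_i)-u(x))\nabla\rho_i(x).
  \end{align*}
  As $u$ is $1$-Lipschitz, it follows that $|w-u|\le\epsilon$ and $|\nabla w|\le\epsilon\Lambda$. The first bound gives \eqref{close}. The second gives $|\nabla h|\ge\lambda\delta-\epsilon\Lambda>0$ outside $N(\Crit(f);\epsilon_0)$. For $p\in\Crit(f)$, the choice of the points $x_i$ gives $h=u(p)+\lambda f$ on $N(p;\epsilon_0)$. So $h$ is a Morse function with the same critical points and indices as $f$.
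\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the classical Morse inequalities in the following form; see \cite[Sections 3 and 5]{M1} or \cite[Chapter 6]{H}.

\begin{theorem}
  \label{classical}
  Let $h\colon M\to\R$ be a Morse function with compact sublevel sets, let $a_0<a_1$ be regular values, and put $W_j=h^{-1}(-\infty,a_j]$.
  \begin{enumerate}
    \item For all $k$, we have $b_k(W_1,W_0)\le|\Crit_k(h)\cap(W_1\setminus W_0)|$.

    \item For $0\le k\le n$, we have
    \[
      \sum_{i=0}^k(-1)^{k-i}\bigl(|\Crit_i(h)\cap W_0|-b_i(W_0)\bigr)\ge 0,
    \]
    with equality for $k=n$.
  \end{enumerate}
\end{theorem}

For $0\le k\le n$, put
\[
  \phi_k=\sum_{i=0}^k(-1)^{k-i}\bigl(c_i-b_i^{(2)}\mathbbm{1}\bigr)\in\ell^\infty(G).
\]

\begin{proposition}
  \label{finite sum}
  There are a finite set $S\subset G$ and $C>0$ such that
  \[
    \sum_{g\in F}\phi(g)\ge-C|FS\setminus F|
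  \]
  for every finite set $F\subset G$ and every $\phi\in\{\phi_0,\ldots,\phi_n,-\phi_n\}$.
\end{proposition}

\begin{proof}
  Take $R$ as in Proposition \ref{distance} and larger than the diameter of every simplex, and put $S=\{s\in G\mid d(K,sK)<7R\}$. Note that $1\in S$. Since $M$ is complete, its closed bounded subsets are compact, and so $S$ is finite.

  Let $F\subset G$ be finite; we may assume that it is nonempty. Let $h$ be given by Proposition \ref{distance} for $Y=FK$. By \eqref{close}, its sublevel sets are compact. Choose regular values $a_0\in(R,2R)$ and $a_1\in(5R,6R)$, and put $W_j=h^{-1}(-\infty,a_j]$. Let $X_0$ be the closure of $FK$, and let $X_1$ be the union of the closed simplices meeting $W_0$. Both are subcomplexes, and
  \begin{equation}
    \label{sandwich}
    FK\subset X_0\subset W_0\subset X_1\subset W_1\subset FSK.
  \end{equation}
  Indeed, \eqref{close} gives $h\le R$ on $X_0$. It gives $d(\cdot,FK)<3R$ on $W_0$, so that $d(\cdot,FK)<4R$ and $h<5R$ on $X_1$. Finally, it gives $d(\cdot,FK)<7R$ on $W_1$, which implies the last inclusion.

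  Put $m=|FS\setminus F|$, and write $O(m)$ for any quantity whose absolute value is at most $m$ times a constant independent of $F$. The set $FSK\setminus FK$ consists of $m$ translates of $K$, so it contains $O(m)$ open simplices and $O(m)$ points of $\Crit(h)=\Crit(f)$. Hence by \eqref{sandwich},
  \begin{equation}
    \label{count}
    |\Crit_i(h)\cap W_0|=\sum_{g\in F}c_i(g)+O(m)
  \end{equation}
  and $b_i(X_1,X_0)=O(m)$ for all $i$. By Theorem \ref{classical} (1), also $b_i(W_1,W_0)=O(m)$.

  For spaces $A\subset B\subset A'$, the kernel of $H_i(A)\to H_i(B)$ lies in the kernel of $H_i(A)\to H_i(A')$, which is the image of $H_{i+1}(A',A)$. So $b_i(A)\le b_i(B)+b_{i+1}(A',A)$. Applying this to $X_0\subset W_0\subset X_1$ and to $W_0\subset X_1\subset W_1$, we get
  \[
    b_i(X_0)-b_{i+1}(X_1,X_0)\le b_i(W_0)\le b_i(X_1)+b_{i+1}(W_1,W_0).
  \]
  By Proposition \ref{subcomplex} with $F'=FS$, both $b_i(X_0)$ and $b_i(X_1)$ are $|F|b_i^{(2)}+O(m)$. Therefore
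  \begin{equation}
    \label{Betti W}
    b_i(W_0)=|F|b_i^{(2)}+O(m).
  \end{equation}
  Substituting \eqref{count} and \eqref{Betti W} into Theorem \ref{classical} (2) proves the assertion.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Propositions \ref{criterion} and \ref{finite sum}, each of $\phi_0,\ldots,\phi_n$ and $-\phi_n$ is $\ge 0\bmod\mathcal{I}$. In view of \eqref{Euler}, this is the theorem.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{mean}]
  Applying $\mu$ to these relations gives $\mu(\phi_k)\ge 0$ and $\mu(\phi_n)=0$, which is the first assertion. With $\phi_{-1}=0$, we then have $\mu(c_k)-b_k^{(2)}=\mu(\phi_k+\phi_{k-1})\ge 0$. By invariance, $\mu$ gives all points of $G$ the same mass, which must be zero if $G$ is infinite. So in that case $b_k^{(2)}>0$ forces $c_k$ to have infinite support.
\end{proof}

%%%%% Section 5 %%%%%

\section{Questions}\label{Questions}

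Three questions are raised in \cite[Section 6]{KKT}. The first asks whether one can drop the requirement that the $\epsilon$-ball around each critical point lie in a single $n$-simplex. Definition \ref{admissible} does not involve the triangulation, so Theorem \ref{main} answers it affirmatively.

The other two concern functions with unbounded values, which we do not treat. Our proof uses $\sup|f|<\infty$ only to obtain \eqref{close}. By Proposition \ref{criterion} and the proof of Corollary \ref{mean}, both would be settled by an affirmative answer to the following question about finite sums.

\begin{question}
  Is Proposition \ref{finite sum} still true for a Morse function which satisfies all the hypotheses of \cite[Theorem 1.3]{KKT} except $\sup|f|<\infty$?
\end{question}

\end{document}
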